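# Boundary crossing and Skorokhod embedding for submartingales of class (Σ) with arbitrary jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikeghbali computed the probability that a process $X=N+A$ of class (Σ) crosses a boundary $\varphi(A)$, assuming that $A_\infty=\infty$ and that $X$ has no positive jumps. We remove the restriction on jumps and determine exactly which crossing laws can occur. With no assumption on the jumps or on $A_\infty$, we couple the excursion heights of $X$ below those of Brownian motion, and we give a necessary and sufficient condition for Nikeghbali's formula. We also answer his question about Skorokhod embedding in the presence of positive jumps. No Markov property is used.

## 1. Introduction

Filtrations satisfy the usual conditions. A process $X=N+A\ge0$ is of *class* (Σ) if $N$ is a càdlàg local martingale, $A$ is continuous, adapted and nondecreasing, $N_0=A_0=0$, and $dA$ is carried by $\{X=0\}$. For Borel $\varphi:[0,\infty)\to[0,\infty]$, put
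$$p_X(\varphi)=P\big(X_t\le\varphi(A_t)\text{ for all }t\ge0\big).$$

### Previous results

The main theorem of Nikeghbali [N, Theorem 3.2] extends Brownian results of Knight and Yor. It states that if $X$ has no positive jumps and $A_\infty=\infty$, then
$$p_X(\varphi)=\exp\Big(-\int_0^\infty\frac{du}{\varphi(u)}\Big).\tag{1}$$
Under the same hypotheses, following Obłój and Yor [OY], he embeds every atomless law in $X$. In Section 5 of [N] he asks for a method that allows positive jumps.

The strongest later results that I know of are the following.

* Cheridito, Nikeghbali and Platen [CNP, Section 2] prove a conditional version of (1), with the same two hypotheses. Positive jumps are also excluded in the signed-measure version [EOMT] and in the recent account [Ba, Theorem D.2].
* For a single nonnegative local martingale, Kardaras [K] characterizes equality in Doob's maximal identity (see also [AP, Lemma 2.6]). De la Peña et al. [dlP] give an exact Ville identity with an overshoot term. Rogers [Rg] characterizes the joint laws of the maximum and terminal value of a uniformly integrable martingale.
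* For spectrally one-sided Lévy processes, Itô's excursion theory gives drawdown laws [MP] and explicit embeddings [O2, OP]. These arguments need the Markov property.

### All possible crossing laws

Let
$$\tau_u=\inf\{t:A_t>u\},\qquad \mathcal G_u=\mathcal F_{\tau_u},\qquad H_u=\sup\{X_t:A_t=u\},$$
with $\sup\emptyset=0$ and $\inf\emptyset=\infty$. Then $p_X(\varphi)=P(H_u\le\varphi(u)\text{ for all }u)$.

In general, call a $[0,\infty)$-valued process $H$ with $H_0=0$ a *height process* if the counts
$$C^h_u=\#\{v\le u:H_v>h\},\qquad h>0,$$
are finite random variables. Its law means the joint law of these counts.

Knowing $p_X$ is equivalent to knowing the law of $H$. Indeed, step functions $\varphi$ give the joint law of the suprema of $H$ over disjoint intervals. Moreover, $C_u^h$ is the limit of the number of intervals, in a fine partition of $(0,u]$, on which the supremum exceeds $h$.

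For a measure $n$ on $(0,\infty)$, write $\bar n(h)=n((h,\infty))$. A height process has *intensity* $(n_u)$ in a filtration if $(n_u)$ is a predictable kernel and each $C^h$ is adapted with compensator $\int_0^u\bar n_v(h)\,dv$. Consider the conditions
$$\text{(C1)}\quad \bar n(h)\le 1/h\ \text{ for all }h>0,\qquad\qquad \text{(C2)}\quad\int_{(1,\infty)}x\,n(dx)=\infty .$$
For an intensity, it does not matter whether these hold everywhere or $P\otimes du$-a.e., since we may set $n_u(dx)=x^{-2}dx$ on a predictable null set.

**Theorem 1 (classification).**

(a) For every $X$ of class (Σ), $H$ is a height process and has an intensity in $(\mathcal G_u)$ satisfying (C1). If $A_\infty=\infty$ a.s., the intensity also satisfies (C2).

(b) Conversely, suppose a height process has, in some filtration, an intensity satisfying (C1) and (C2). Then it has the law of the height process of a submartingale of class (Σ) with $A_\infty=\infty$.

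The intensity in (b) may depend on the past in any way. Formula (1) is the single case $n_u(dx)=x^{-2}dx$.

Call $t$ a *record jump* if $X_t>\sup\{X_s:s<t,\ A_s=A_t\}$. For a Brownian motion $\beta$, let $H^\beta$ be the height process of $|\beta|$.

**Theorem 2.** Let $X$ be any process of class (Σ).

(a) On an extension of the probability space there is a Brownian motion $\beta$ such that a.s. $H_u\le H_u^\beta$ for all $u$. In particular, "$\ge$" always holds in (1). If $A_\infty=\infty$ and $\Delta X_t\le\delta(A_t)$ for all $t$, where $\delta:[0,\infty)\to[0,\infty)$ is Borel, then
$$H^\beta_u-\delta(u)\le H_u\le H^\beta_u\quad\text{for all }u.$$

(b) Formula (1) holds for every $\varphi$ if and only if, almost surely, $A_\infty=\infty$ and $X$ has no record jump.

(c) Let $1/\varphi$ be locally integrable and put $\Lambda_u=\int_0^u\bar n_v(\varphi(v))\,dv$. Then
$$E\big[e^{\Lambda_u};\ X_t\le\varphi(A_t)\text{ for all }t\le\tau_u\big]=1 .$$
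Almost surely, $H_u>\varphi(u)$ for infinitely many $u$ if and only if $\Lambda_\infty=\infty$.

**Corollary 3.** Let $n$ be a measure on $(0,\infty)$ with $\bar n(h)<\infty$ for all $h>0$. There is a process of class (Σ) with $A_\infty=\infty$ and
$$p_X(\varphi)=\exp\Big(-\int_0^\infty\bar n(\varphi(u))\,du\Big)\quad\text{for all }\varphi$$
if and only if $n$ satisfies (C1) and (C2).

For example, take $\varphi(u)=(u+e)\log(u+e)$ and $\bar n=1/\varphi$. Then $\int du/\varphi=\infty$, but $p_X(\varphi)>0$. So even the integral test of [N] can fail with positive jumps.

### Skorokhod embedding

Assume now that $A_\infty=\infty$ a.s. Let $\sigma_x=\inf\{t:X_t=x\}$, and call $x>0$ *reached* if $\sigma_x<\infty$ a.s.

For upper semicontinuous $\psi:(0,\infty)\to[0,\infty]$, put
$$T_\psi=\inf\{t:X_t>0,\ A_t\le\psi(X_t)\}.$$
This is the form of the first embedding in [N] and [OY]. Say that $\psi$ *embeds* $\mu$ if the infimum is a.s. finite and attained, and $X_{T_\psi}\sim\mu$. A finite stopping time $T$ is *minimal* if every stopping time $S\le T$ with $X_S\sim X_T$ equals $T$ a.s.

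Let $\mathcal R_t=\{X_s:s\le t\}$ and $S^+=\inf\{t>S:X_t\ne X_S\}$. Call $X$ *regular* if it is quasi-left-continuous and the following holds for every stopping time $S$ and every Borel $g:[0,\infty)\to[0,\infty]$. Almost surely on $\{S<\infty,X_S>0\}$, we have $X_{S^+}=X_S$ and, for all $t>S^+$:

* (R1) $\mathcal R_t$ contains a nondegenerate interval containing $X_S$;
* (R2) if $X_S=g(A_S)$, then $\mathcal R_t$ contains a neighbourhood of $X_S$.

Section 6 shows that all processes without positive jumps are regular, as are large non-Markov classes with positive or two-sided jumps.

**Theorem 4.** Let $X$ be of class (Σ), with arbitrary jumps and $A_\infty=\infty$. Let $\mu$ be a probability on $(0,\infty)$, possibly with atoms, such that every point of its support in $(0,\infty)$ is reached.

(a) There is a finite stopping time $T$ of the filtration generated by $(X,A)$ with $X_T\sim\mu$. Hence all laws on $(0,\infty)$ can be embedded if and only if all levels are reached.

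(b) If $X$ is regular, or if $\mu$ has finite support, then some $\psi$ embeds $\mu$. The time $T_\psi$ is minimal, and any two functions embedding $\mu$ give the same time a.s.

If $X$ has no negative jumps and $\sup X=\infty$ a.s., all levels are reached, because $X$ returns to $0$ at arbitrarily large times.

Minimality cannot be replaced by uniform integrability. If $X_T=x$ and the stopped process is of class (D), then $X\le x$ on $[0,T]$. This is impossible when $X$ can jump over $x$ before hitting it.

### What is new

To my knowledge, Theorems 1, 2 and 4 are new in this generality, and the main step is Theorem 1(b). The bare inequality "$\ge$" in (1) can already be read from the proof in [N], and Theorem 2(b) is an excursion-by-excursion analogue of [K]. I do not claim a converse to Theorem 1(a) when $A_\infty$ can be finite, nor a closed formula for $\psi$.

## 2. Proof of Theorem 1(a)

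If $\tau_u<\infty$, then $X_{\tau_u}=0$. Otherwise $X$ would be positive, and $A$ constant, just after $\tau_u$. Also, the stopped local martingale $N^{\tau_u}\ge-u$ converges a.s. So $X$ has a finite limit $X_\infty$ on $\{A_\infty<\infty\}$, and all $H_u$ are finite.

Fix $h>0$. Put $D_0=0$ and
$$T_k=\inf\{t\ge D_{k-1}:X_t>h\},\qquad D_k=\inf\{t\ge T_k:A_t>A_{T_k}\}.$$
When these times are finite, $X_{T_k}\ge h$ and $X_{D_k}=0$. Since $X$ has left limits, $T_k\to\infty$. Since $A$ is constant just after $T_k$, the numbers $A_{T_k}$ with $T_k<\infty$ list, in strictly increasing order, the levels $u$ with $H_u>h$.

Let $I=\sum_k1_{(D_{k-1},T_k]}$ and $Y=\int I\,dX$. Then
$$Y_t=\sum_kX_{T_k}1_{\{T_k\le t\}}+X_t\sum_k1_{\{D_{k-1}\le t<T_k\}} .$$
As $A$ is constant on each $[T_k,D_k]$, the process $Y-A=\int I\,dN$ is a local martingale. Define
$$V_u=\sum_kX_{T_k}1_{\{T_k<\infty,\ A_{T_k}\le u\}},\qquad K_u=X_\infty1_{\{A_\infty\le u,\ H_{A_\infty}\le h\}}.$$
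Localization and Fatou's lemma give $EY_{t\wedge\tau_u}\le u$, and hence $EV_u\le u$. Since $0\le Y_{t\wedge\tau_u}\le V_u+h$, the process $(Y-A)^{\tau_u}$ is a uniformly integrable martingale.

We have $Y_{\tau_u}=V_u+K_u$, including on $\{\tau_u=\infty\}=\{A_\infty\le u\}$. By optional sampling,
$$hC_u^h+(V_u-hC^h_u)+K_u-u\wedge A_\infty\quad\text{is a }(\mathcal G_u)\text{-martingale with mean }0.\tag{2}$$
The first three terms are nonnegative, nondecreasing, right-continuous and adapted. Thus $C_u^h$ is integrable. Taking $u=0$ and letting $h\downarrow0$ gives $H_0=0$.

By (2), the compensator of $C^h$ has a predictable density $G_u(h)\le1/h$. Choose these densities for rational $h$. For $h<h'$, the process $C^h-C^{h'}$ is nondecreasing, and $C^{h'}\uparrow C^h$ as $h'\downarrow h$. So, outside a predictable null set, $G_u$ is nonincreasing and right-continuous on the positive rationals. It is therefore the tail of a measure $n_u$ satisfying (C1). Monotone convergence gives the compensator for irrational $h$.

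Suppose that $A_\infty=\infty$. Then $K=0$, and $V$ has compensator $u$. Since $\Delta V_u\le H_u1_{\{H_u>h\}}$, every predictable $W\ge0$ satisfies
$$E\int W_u\,du=E\int W_u\,dV_u\le E\int W_u\int_{(h,\infty)}x\,n_u(dx)\,du .$$
Hence, $P\otimes du$-a.e., $\int_{(h,\infty)}x\,n_u(dx)\ge1$ for every integer $h\ge1$. This forces (C2). ∎

Since the compensators are continuous and $H_0=0$, we also have
$$P(H_u>0)=0\quad\text{for each fixed }u\ge0.\tag{3}$$

## 3. Proof of Theorem 1(b)

We use the following standard result [IW, Chapter II, Theorem 7.4].

**Representation theorem.** Let $H$ be a height process with an intensity $(n_u)$ satisfying (C1). Let $m$ be a σ-finite measure on a standard Borel space, and let $\theta_u(\eta)\in[0,\infty)$ be a predictable function with $m(\theta_u>h)=\bar n_u(h)$ for all $h>0$. Then an extension of the filtered space carries a point process $(\eta_u)$, Poisson with characteristic measure $m$ relative to the extended filtration, such that $H_u=\theta_u(\eta_u)$ at its points and $H_u=0$ elsewhere.

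For $n$ satisfying (C1), let $q(s)=\inf\{h>0:\bar n(h)\le s\}$ for $s>0$. The function $q$ is nonincreasing, and
$$q(s)\le1/s,\qquad q(s)>h\iff s<\bar n(h)\quad(h>0).\tag{4}$$

The plan is to obtain $n$ by rounding a Brownian height down to an independent random set. Condition (C2) makes this set unbounded, which allows the rounding to be realized by a martingale.

### Step 1: the random set

Let $\xi$ be a unit-rate Poisson process on $(0,\infty)^2$, with law $Q$. Define
$$R=\{q(s):(s,y)\in\xi,\ y\,(1-sq(s))<q(s)\},\qquad d_h=\inf\big(R\cap(h,\infty)\big)\quad(h\ge0).$$

**Lemma 5.** Under (C1), $E_Q[1/d_h]=\bar n(h)$ for all $h>0$. If (C2) also holds, then $R$ is $Q$-a.s. unbounded.

(The first assertion writes a monotone function as a mixture of extremal ones, in the spirit of [YZ].)

*Proof.* Put $c=\bar n(h)$. If $c=0$, then $d_h=\infty$ by (4). Otherwise let $r=1/q$ on $(0,c)$. By (4), $r$ is nondecreasing, $s\le r(s)<1/h$, and
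$$1/d_h=\sup\{r(s):(s,y)\in\xi,\ s<c,\ y(r(s)-s)<1\}.$$
For $\varepsilon>0$, put $k(s)=1/(r(s)-s+\varepsilon)$. Let $W_\varepsilon$ be the supremum of $r(s)$ over the points with $s<c$ and $y<k(s)$. Then $W_\varepsilon\uparrow1/d_h$ as $\varepsilon\downarrow0$.

The first coordinates of these points form a Poisson process on $(0,c)$ with bounded intensity $k$. Let $F$ be the event that it is nonempty. Its largest point has the defective density $k(s)e^{-\int_s^ck}$. Since $(r(s)+\varepsilon)k(s)=1+sk(s)$,
$$E_Q[W_\varepsilon+\varepsilon;F]=\int_0^c(1+sk(s))\,e^{-\int_s^ck}\,ds=\Big[s\,e^{-\int_s^ck}\Big]_0^c=c.$$
Thus $c-\varepsilon\le E_QW_\varepsilon\le c$. Monotone convergence proves the first assertion.

The number of points with $s<c$ and $y<q(s)$ is Poisson with mean
$$\int_0^cq(s)\,ds=\int_{(h,\infty)}x\,n(dx).$$
Each such point contributes an element of $R\cap(h,\infty)$. Under (C2), the mean is infinite for every $h$. ∎

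### Step 2: one excursion

Let $\eta=(z,\xi)$ with $z>0$, and let $m(d\eta)=z^{-2}dz\,Q(d\xi)$. For $n$ satisfying (C1) and (C2), define
$$\theta(n,\eta)=\sup\big(R\cap(0,z)\big),\qquad e(n,\eta;t)=\begin{cases}d_{\sqrt t}&\text{if }d_{\sqrt t}<z,\\0&\text{otherwise.}\end{cases}$$
This is a time-changed martingale of Dubins–Gilat type [DG]. Both functions are jointly measurable, because the points of $\xi$ can be enumerated measurably.

We have $\theta>h$ if and only if $d_h<z$. So Lemma 5 gives
$$m(\theta>h)=E_Q[1/d_h]=\bar n(h)\qquad(h>0).\tag{5}$$
The function $h\mapsto d_h$ is nondecreasing and right-continuous. Hence $e$ is càdlàg, satisfies $\sqrt t\le e(t)\le\theta$ for $t<\theta^2$, and vanishes for $t\ge\theta^2$. In particular, $\sup e=\theta$.

Let $0<s\le t$, and let $w$ be a bounded measurable functional of $(e(r))_{r\le s}$. Then
$$\int e(t)\,dm=1,\qquad\int w\,e(t)\,dm=\int w\,e(s)\,dm.\tag{6}$$
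To see this, fix $\xi$ with $R$ unbounded. Then $0<d_{\sqrt t}<\infty$, so $\int e(t)z^{-2}dz=1$, and likewise for $s$. Both $e(s)$ and $e(t)$ vanish unless $z>d_{\sqrt s}$, and on that set $w$ does not depend on $z$. Integrating over $\xi$ proves (6).

### Step 3: concatenation

We follow Itô's synthesis of a process from its excursions [I], with a predictable excursion law.

By (5), the representation theorem applies with $\theta_u(\eta)=\theta(n_u,\eta)$. At each point $\eta_u=(z_u,\xi_u)$, put $e_u=e(n_u,\eta_u;\cdot)$. This path has height $H_u\le z_u$ and lifetime $H_u^2$. Since $\int(1\wedge z^2)z^{-2}dz<\infty$, the process
$$\tau_u=u+\sum_{v\le u}H_v^2$$
is finite. It is càdlàg and strictly increasing. Define
$$A_t=\inf\{u:\tau_u>t\},\qquad X_t=\sum_u1_{\{\tau_{u-}\le t\}}\,e_u(t-\tau_{u-}).$$
Then $A$ is continuous, $A_t\le t$, $A_\infty=\infty$, and $\{t:A_t=u\}=[\tau_{u-},\tau_u]$.

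The term of $X$ with index $u$ vanishes outside $[\tau_{u-},\tau_u)$. Keeping only the terms with $H_u>\varepsilon$ gives a càdlàg process within $\varepsilon$ of $X$. So $X$ is càdlàg. Also $X_0=0$, the measure $dA$ is carried by $\{X=0\}$, and $\sup\{X_t:A_t=u\}=H_u$.

It remains to show that $X-A$ is a martingale. Fix $s<t$, times $s_1,\dots,s_l\le s$, and bounded Borel functions $f_i\ge0$. Put $W=\prod_if_i(X_{s_i},A_{s_i})$ and
$$w_u(\eta)=\prod_i\Big[f_i(X_{s_i},A_{s_i})1_{\{s_i<\tau_{u-}\}}+f_i\big(e(n_u,\eta;s_i-\tau_{u-}),u\big)1_{\{s_i\ge\tau_{u-}\}}\Big].$$
On $\{s_i<\tau_{u-}\}=\{A_{s_i}<u\}$, the pair $(X_{s_i},A_{s_i})$ is determined by the excursions with index less than $u$. So the first term in each bracket is adapted and left-continuous in $u$. The second term is predictable, since $n_u$ and $\tau_{u-}$ are. Thus $w$ is predictable.

Let $r\in\{s,t\}$. If the term of $X_r$ with index $u$ is nonzero, then every $s_i<\tau_u$, and so $W=w_u(\eta_u)$. The compensation formula gives
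$$E[WX_r]=E\int_0^\infty1_{\{\tau_{u-}\le r\}}\int w_u(\eta)\,e(n_u,\eta;r-\tau_{u-})\,m(d\eta)\,du .$$
At most two values of $u$ have $\tau_{u-}\in\{s,t\}$, and we discard them. Taking $W=1$ and using (6) gives $EX_r=EA_r\le r$.

Now take general $W$. If $\tau_{u-}<s$, the inner integrals for $r=s$ and $r=t$ agree, by (6). If $s<\tau_{u-}<t$, then $w_u\equiv W$, so the inner integral for $r=t$ equals $W$. The set of these $u$ has length $A_t-A_s$. Therefore
$$E[W(X_t-X_s)]=E[W(A_t-A_s)].$$
By a monotone class argument, $X-A$ is a martingale in the natural filtration of $(X,A)$. Being right-continuous, it remains a martingale in the usual augmentation. So $X$ is a submartingale of class (Σ) with height process $H$. ∎

## 4. Proofs of Theorem 2 and Corollary 3

**Theorem 2(a).** Let $q_u$ be the function $q$ associated with $n_u$. Apply the representation theorem with $m(dz)=z^{-2}dz$ and $\theta_u(z)=q_u(1/z)$. By (4), $m(\theta_u>h)=\bar n_u(h)$ and $\theta_u(z)\le z$.

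Thus $H_u\le z_u$, where $(z_u)$ is a Poisson point process with characteristic measure $z^{-2}dz$, extended by $0$ off its points. By classical excursion theory, this is the law of $H^\beta$. Sampling $\beta$ from its conditional law given its heights, we obtain $H^\beta_u=z_u$.

Under the additional hypotheses, the times of Section 2 satisfy $X_{T_k}\le h+\delta(A_{T_k})$. So $dV_u\le(h+\delta(u))\,dC^h_u$. Taking compensators gives
$$\bar n_u(h)\ge\frac1{h+\delta(u)}.$$
This holds a.e. for all rational $h$, and hence for all $h$ by right-continuity. After modifying $n_u$ on a null set, it holds everywhere. By (4), $q_u(1/z)>h$ whenever $h>0$ and $h+\delta(u)<z$. Hence $H_u\ge z_u-\delta(u)$.

**Theorem 2(b).** In the notation of Section 2, a record jump occurs if and only if $X_{T_k}>h$ for some rational $h>0$ and some finite $T_k$. Equivalently, $V\not\equiv hC^h$ for some rational $h$.

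Suppose there is no record jump and $A_\infty=\infty$. By (2), we may take $n_u(dx)=x^{-2}dx$. The coupling above then gives $H=H^\beta$, and (1) is the probability that this Poisson process has no point above $\varphi$.

Conversely, apply (1) with $\varphi=h$ on $(a,b]$ and $\varphi=\infty$ elsewhere. This gives
$$E(C^h_b-C^h_a)\ge1-e^{-(b-a)/h}.$$
Summing over partitions of $(0,u]$ with mesh tending to zero yields $hEC_u^h\ge u$. By (2), this forces $A_\infty\ge u$ and $V_u=hC_u^h$ a.s. Now let $u$ and $h$ range over the positive rationals.

**Theorem 2(c).** The counting process $C_u=\#\{v\le u:H_v>\varphi(v)\}$ has the continuous compensator $\Lambda_u\le\int_0^udv/\varphi(v)$. The process $M_u=e^{\Lambda_u}1_{\{C_u=0\}}$ satisfies $dM=M_-\,d(\Lambda-C)$ and is bounded on compact intervals. So $EM_u=1$, which is the stated identity.

Stopping when $\Lambda$ reaches an integer shows that $C_\infty<\infty$ a.s. on $\{\Lambda_\infty<\infty\}$. Stopping when $C$ reaches an integer gives the reverse inclusion. ∎

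**Corollary 3.** If $n$ satisfies (C1) and (C2), apply Theorem 1(b) to the Poisson point process with characteristic measure $n$.

Conversely, $p_X$ determines the law of $H$, so the displayed formula forces $H$ to be this Poisson process. Then $n=E\int_0^1n_u\,du$, and $n$ inherits (C1) and (C2) from Theorem 1(a). ∎

## 5. Proof of Theorem 4

By (3), $A_t>0$ whenever $X_t>0$. Also by (3), $A_S$ has an atomless law for every finite random time $S$ with $X_S>0$.

### Part (a)

We refine Doob's device of reading the target level off the path (see [O1]). Since levels need not be recurrent, the target must be chosen no later than its first visit.

Let $J_k=[2^k,2^{k+1})$ and $p_k=\mu(J_k)$. Only indices $k\in\mathbb Z$ with $p_k>0$ are used. The time $\rho_k=\inf\{t:X_t\ge2^k\}$ is a.s. finite, and $L_k=A_{\rho_k}$ has an atomless law.

For each $n$, use the intermediate value theorem to choose successively $a^n_k\in[0,\infty]$, $k\ge-n$, such that
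$$P\Big(\bigcup_{-n\le j\le k}\{L_j\le a^n_j\}\Big)=\sum_{-n\le j\le k}p_j .$$
For $l\le n$, it follows that
$$\sum_{-l\le j\le k}p_j\ \le\ P\Big(\bigcup_{-l\le j\le k}\{L_j\le a_j^n\}\Big)\ \le\ \sum_{j\le k}p_j.$$
Pass to a subsequence along which $a_j^n\to a_j$ for every $j$, and then let $l\to\infty$. The event $F_k=\bigcup_{j\le k}\{L_j\le a_j\}$ has probability $\sum_{j\le k}p_j$. So the events $\Omega_k=F_k\setminus\bigcup_{j<k}F_j$ form an a.s. partition with $P(\Omega_k)=p_k$, and $\Omega_k$ is known at time $\rho_k$.

Let $U_k$ be a function of $L_k$ that is uniform on $(0,1)$ conditionally on $\Omega_k$. Let $Q_k$ be the quantile function of $\mu(\cdot\mid J_k)$. For $\alpha\in[0,1)$, set
$$Y^\alpha=Q_k\big((U_k+\alpha)\bmod1\big)\quad\text{on }\Omega_k.$$
Then $Y^\alpha\sim\mu$. On $\Omega_k$, the level $Y^\alpha$ is at least $2^k$ and is known at time $\rho_k$. Hence $\sigma_{Y^\alpha}$ is a stopping time. By Fubini's theorem for the completed product measure,
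$$\int_0^1P(\sigma_{Y^\alpha}=\infty)\,d\alpha=\sum_k\int P(\Omega_k,\ \sigma_x=\infty)\,\mu(dx\mid J_k)=0 .$$
So $T=\sigma_{Y^\alpha}$ works for almost every deterministic $\alpha$. For the "only if" assertion, note that an embedding of $\delta_x$ forces $x$ to be reached. ∎

### Part (b)

The set $\{(a,x):a\le\psi(x)\}$ is a reversed barrier in the sense of Rost (see [O1, Section 7.3]), with $A$ as the clock. The existence proof follows Root's scheme of discretization and compactness [Rt]. The uniqueness argument is that of Loynes [L].

**Minimality.** Let $\psi$ embed $\mu$, and let $S\le T=T_\psi$ with $X_S\sim\mu$. On $\{S<T\}$,
$$\psi(X_S)<A_S\le A_T\le\psi(X_T).$$
Thus $\psi(X_S)\le\psi(X_T)$ a.s. These two variables have the same law, so they are a.s. equal. Hence $S=T$ a.s.

**Uniqueness.** Let $\psi$ and $\psi'$ both embed $\mu$, and put $S=T_\psi\wedge T_{\psi'}$. If $\psi(X_S)\ge\psi'(X_S)$, then $S=T_\psi$. Otherwise $S=T_{\psi'}$. So the law of $X_S$ is at most $\mu$, both on $\{\psi\ge\psi'\}$ and on its complement. It therefore equals $\mu$, and minimality gives $T_\psi=S=T_{\psi'}$.

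**Existence for finite support.** Let $\mu=\sum_{i=1}^lp_i\delta_{x_i}$. For $a\in[0,\infty]^l$, let $\psi(x_i)=a_i$ and $\psi=0$ elsewhere. Then
$$T_\psi=\min\{\sigma_{x_i}:A_{\sigma_{x_i}}\le a_i\}.$$
The functions $\pi_i(a)=P(T_\psi=\sigma_{x_i})$ are continuous, because each $A_{\sigma_{x_i}}$ is finite and has an atomless law. Moreover, $\pi_j$ is nonincreasing in $a_i$ for $i\ne j$.

The set $\{a:\pi_i(a)\le p_i\text{ for all }i\}$ is compact and contains $0$. Choose a point of it that maximizes $\sum_i\arctan a_i$. Suppose that $\pi_i(a)<p_i$ for some $i$. Then $P(T_\psi=\infty)>0$, so $a_i<\infty$. A small increase of $a_i$ keeps us in the set, which is a contradiction. So $\psi$ embeds $\mu$.

**Existence for regular $X$.** Choose finitely supported laws $\mu_n$ on $\operatorname{supp}\mu$ that converge weakly to $\mu$ on $(0,\infty)$. Let $\psi_n$ embed $\mu_n$ as above, and put $T_n=T_{\psi_n}$.

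Let $O=[0,\infty)\times(0,\infty)$ and $\Gamma_n=\{(a,x)\in O:a\le\psi_n(x)\}$. By Kuratowski's compactness theorem, we may assume that $\Gamma_n$ converges to a closed subset $\Gamma$ of $O$. This means that every point of $\Gamma$ is a limit of points $\gamma_n\in\Gamma_n$, and that every cluster point in $O$ of such a sequence belongs to $\Gamma$.

The set $\Gamma$ contains $\{0\}\times(0,\infty)$ and is stable under decreasing $a$. So $\Gamma=\{(a,x):a\le\psi(x)\}$ for an upper semicontinuous $\psi$. We show that $\psi$ embeds $\mu$.

Write $Z=(A,X)$ and $O_k=[0,k]\times[1/k,k]$. Let $S_k$ be the entrance time of $Z$ into the compact set $\Gamma\cap O_k$. Then $S_k\downarrow T_\psi$. If $S_k<\infty$, then $Z_{S_k}\in\Gamma\cap O_k$. Moreover, $S_k$ is then the first visit of $X$ to the level $X_{S_k}$, since at an earlier visit $Z$ would also lie in $\Gamma\cap O_k$.

*Step 1: a.s. on $\{S_k<\infty\}$, $\limsup_nT_n\le S_k^+$.*

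Let $\Gamma(a)=\{x:\psi(x)\ge a\}$. A point of $\Gamma(a)$ that is isolated from at least one side is the value at $a$ of one of the functions
$$a\mapsto\inf\big(\Gamma(a)\cap[r,\infty)\big),\qquad a\mapsto\sup\big(\Gamma(a)\cap(0,r]\big),\qquad r\in\mathbb Q,\ r>0.$$
These countably many functions are deterministic and monotone, hence Borel. Let $D$ be the countable set of values $\sup_J\psi$, where $J\subset(0,\infty)$ ranges over the open intervals with rational endpoints.

Put $(a,x)=Z_{S_k}$. By (3), $a\notin D$ a.s. Take $t>S_k^+$ so close to $S_k^+$ that $X>0$ on $[S_k,t]$. Then $A_t=a$.

The interior of $\mathcal R_t$ meets $\Gamma(a)$. If $x$ is a limit point of $\Gamma(a)$ from both sides, this follows from (R1). Otherwise it follows from (R2), applied to the functions above.

Since $a\notin D$, the interior of $\mathcal R_t$ contains a point $y$ with $\psi(y)>a$. Choose $a'>a$ with $(a',y)\in\Gamma$, and choose $(a_n,y_n)\in\Gamma_n$ converging to $(a',y)$. For large $n$, we have $a_n>A_t$ and $y_n\in\mathcal R_t$. Hence $T_n\le t$. Let $t\downarrow S_k^+$.

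*Step 2: $\inf_nP(Z_{T_n}\in O_k)\to1$ as $k\to\infty$.*

The laws $\mu_n$ are tight in $(0,\infty)$, so it suffices to show that $(A_{T_n})$ is tight. If $\limsup_n\sup_J\psi_n<\infty$ for every compact $J\subset(0,\infty)$, this follows from $A_{T_n}\le\psi_n(X_{T_n})$.

Otherwise, along a subsequence, there are points $x_n\in\operatorname{supp}\mu$ with $x_n\to x>0$ and $\psi_n(x_n)\to\infty$. Then $\psi(x)=\infty$, and $x$ is reached. So a.s. some $S_k$ is finite. Step 1 gives $\sup_nT_n<\infty$ a.s., and tightness follows again.

*Step 3: passage to the limit.*

Let $S_{k,j}$ be the entrance time of $Z$ into the closed $1/j$-neighbourhood of $\Gamma\cap O_k$. By quasi-left-continuity, $S_{k,j}\uparrow S_k$ a.s. For the same reason, a.s. on $\{S_k<\infty\}$,
$$\text{either }S_{k,j}=S_k\text{ for some }j,\quad\text{or }X\text{ is continuous at }S_k.\tag{7}$$
For each $j$, compactness of $O_k$ shows that $\Gamma_n\cap O_k$ lies in this neighbourhood for all large $n$.

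Let $I_k=\{n:Z_{T_n}\in O_k\}$, a random set of indices. Suppose that $I_k$ is infinite. For each $j$ and all large $n\in I_k$, we have $S_{k,j}\le T_n\le\tau_k$. So $S_k<\infty$ and, by Step 1,
$$S_k\le\liminf_{n\in I_k}T_n\le\limsup_{n\in I_k}T_n\le S_k^+ .$$
The path $X$ is right-continuous and is constant on $[S_k,S_k^+]$. Together with (7), this gives $X_{T_n}\to X_{S_k}$ along $I_k$.

For $l\ge k$ we have $I_k\subset I_l$, so $X_{S_l}=X_{S_k}$. Both times are first visits to this level, so $S_l=S_k$. Hence $T_\psi=S_k$ whenever $I_k$ is infinite.

By Step 2 and Fatou's lemma, a.s. some $I_k$ is infinite. So $T_\psi$ is a.s. finite and attained. We have also shown that, for every $k$,
$$1_{\{Z_{T_n}\in O_k\}}\,|X_{T_n}-X_{T_\psi}|\to0\quad\text{a.s.}$$
By Step 2, $X_{T_n}\to X_{T_\psi}$ in probability. Hence $X_{T_\psi}\sim\mu$. ∎

## 6. Regular processes

**Proposition 6.** A process of class (Σ) with $A_\infty=\infty$ is regular in each of the following cases.

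(i) $X$ has no positive jumps.

(ii) $X$ has no negative jumps and, for each stopping time $S$ and each Borel $g$, the probability that $S$ is a time of (weak) local maximum of $X$ with $X_S=g(A_S)>0$ is zero.

(iii) $N_t=\int_0^t\gamma_s\,d\beta_s+\int_0^tb_s\,ds+\sum_{s\le t}\Delta N_s$, where $\gamma$ and $b$ are predictable, and $b$ and $1/\gamma$ have locally bounded paths. The jumps may have either sign. They occur at totally inaccessible times, finitely many on each bounded interval.

*Proof.* A local martingale whose jumps have one sign is quasi-left-continuous, because the predictable projection of its jumps is zero. In case (iii), quasi-left-continuity is assumed. Let $S$ be a stopping time, and work on $\{S<\infty,X_S>0\}$.

(i) Let $S'=\inf\{t>S:X_t>X_S\text{ or }X_t=0\}$, which is finite. On $[S,S']$, the process $A$ is constant, so $X_S-X$ is a nonnegative local martingale started at $0$. It therefore vanishes. Thus $S'=S^+$, $X_{S^+}=X_S$, and $X$ exceeds $X_S$ arbitrarily soon after $S^+$. Since $X$ has no positive jumps, $\mathcal R_t\supset[0,\sup_{s\le t}X_s)$. This gives (R1) and (R2).

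(ii) Apply the same argument to $X-X_S$ and $S'=\inf\{t>S:X_t<X_S\}$. It shows that $X_{S^+}=X_S$ and that $X$ goes below $X_S$ arbitrarily soon after $S^+$. A path without negative jumps visits every level that it crosses downwards. So $\mathcal R_t$ contains a left neighbourhood of $X_S$ for $t>S^+$, which gives (R1).

If $X_S=g(A_S)$, then $X$ exceeds $X_S$ at times arbitrarily close to $S$. If one such time precedes $S$, the path then descends to $X_S$. Otherwise $S^+=S$, and the path descends from above $X_S$ to below $X_S$ before any $t>S$. In both cases $\mathcal R_t$ also contains a right neighbourhood of $X_S$, which gives (R2).

(iii) Just after $S$, the process $X-X_S$ is continuous. It is the sum of a continuous local martingale, whose bracket is at least a positive constant times $t-S$, and a term of order $t-S$. By the Dambis–Dubins–Schwarz theorem and the law of the iterated logarithm, it takes both signs immediately. This gives $S^+=S$, (R1) and (R2). ∎

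Case (ii) includes the drawdown of any mean-zero spectrally negative Lévy process of unbounded variation. Such a process enters both open half-lines immediately (Rogozin's theorem; see [Be, Chapter VI]). It also includes the drawdown of a compensated compound Poisson process with negative jumps and an atomless jump law. There, positive local maxima occur only at jumps, and by the compensation formula a.s. no jump lands on $g(A)$.
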